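\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{teo*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
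\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}

\title[Betti numbers for the Lorentz group]{Betti numbers of the moduli space of Higgs bundles for the Lorentz group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By means of stable pairs and vanishing cycles, we determine all the equivariant and intersection Betti numbers of the moduli space of $\SO_0(1,n)$-Higgs bundles, for every $n\geq3$ and every genus $g\geq2$.
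\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact Riemann surface of genus $g\geq2$, with canonical bundle $K$. A Higgs bundle over $X$ for the Lorentz group $\SO_0(1,n)$ amounts to an oriented orthogonal bundle $W$ of rank $n$ and a holomorphic section $s$ of $W\otimes K$. The class $c=w_2(W)\in\Z/2$ divides the moduli space of polystable objects into two pieces $\cM_n^c$. Aparicio Arroyo and Garc\'{\i}a-Prada \cite{AG} proved that both pieces are connected when $n>1$ is odd. The count of components was later extended to $\SO(1,n)$ for all $n\geq3$, and to most of the groups $\SO(p,q)$, in \cite{ABCGGO}.

These results describe the cohomology in degree zero. The only complete computations of Betti numbers that we know of in the literature are for $n=3$, where the group is $\PGL(2,\C)$. They are due to Hitchin \cite{Hi} when $c=1$. When $c=0$ they are due to Daskalopoulos, Weitsman, Wentworth and Wilkin \cite{DWWW} for equivariant cohomology, and to Felisetti \cite{Fe} (in genus two) and Mauri \cite{Ma} for intersection cohomology. For $n=3,4$ the moduli spaces have also been studied through minimal surfaces \cite{LM}.

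In this paper we compute both cohomologies in all degrees and for all $n$. The equivariant cohomology is that of the stack $\fM_n^c$ of semistable objects. Write $\fN_n^c$ for the stack of semistable oriented orthogonal bundles, and $P$ for the rational Poincar\'e series.

\begin{teo*}[see Theorem \ref{equivariant}]
We have
$$P(\fM_n^c)=P(\fN_n^c)+\sum_{r=1}^{\lfloor n/2\rfloor}\sum_{d=1}^{2g-2}
t^{(g-1)r(2n-3r-1)+2d(n-r-1)}\,P(M_{r,d})\,P(\fN_{n-2r}^{c+d}),$$
where $M_{r,d}$ is a smooth projective moduli space of stable pairs of rank $r$.
\end{teo*}

Our main result concerns the moduli space itself.

\begin{teo*}[see Corollary \ref{connected} and Theorem \ref{main}]
For all $n\geq3$, $g\geq2$ and $c\in\Z/2$, the variety $\cM_n^c$ is irreducible and simply connected, and its intersection Poincar\'e polynomial is given by formula \eqref{mainformula}.
\end{teo*}

Every term of \eqref{mainformula} is computed from $n$, $g$ and $c$ by recursions which are written out below. For example, the intersection Betti numbers in genus two, starting from degree zero, are as follows.
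$$\begin{array}{c|l}
\cM_3^0&1,\,0,\,1,\,0,\,2,\,0,\,2\\
\cM_3^1&1,\,0,\,1,\,4,\,2,\,4,\,2\\
\cM_4^0&1,\,0,\,2,\,8,\,6,\,16,\,37,\,24,\,65,\,28,\,44,\,16,\,22,\,4,\,3\\
\cM_4^1&1,\,0,\,2,\,8,\,6,\,16,\,36,\,36,\,43,\,56,\,42,\,24,\,16,\,8,\,2
\end{array}$$
We do not determine the ordinary Betti numbers of the singular variety $\cM_n^c$.

Non-abelian Hodge theory (see \cite{GGM}) identifies $\cM_n^0\sqcup\cM_n^1$, as a topological space, with the space of conjugacy classes of reductive representations of $\pi_1(X)$ in $\SO_0(1,n)$. Since intersection cohomology is a topological invariant, we obtain the following.

\begin{teo*}
For $n\geq3$, each of the two components of the $\SO_0(1,n)$-character variety of a closed orientable surface of genus $g\geq2$ is simply connected, and its intersection Betti numbers are given by \eqref{mainformula}.
\end{teo*}

The first theorem comes from an algebraic form of Hitchin's Morse theory \cite{Hi}, in which all the singularities of the stack lie in the open stratum. For a smooth stack, the passage to the intersection cohomology of the moduli space is provided by the integrality theorem of Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP}, which extends \cite{MeR,MR2}. Our stack is singular, so we apply that theorem to Higgs fields with a pole and then take vanishing cycles. This device is borrowed from the work of Maulik and Shen \cite{MS} and of Kinjo and Koseki \cite{KK} on complex groups. The sheaf it produces on $\cM_n^c$ is in general neither pure nor equal to the intersection complex. The main work is to find its composition factors (Theorem \ref{factors}). Besides the intersection complex there are at most two, which come from the subgroups $\SO_0(1,1)\times\SO(n-1)$ and, when $n=2r+1$, $\SO_0(1,1)\times\mathrm{U}(r)$.

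\section{$\SO_0(1,n)$-Higgs bundles and stability}

An oriented orthogonal bundle is a vector bundle $W$ with a non-degenerate symmetric form $Q$ and a section of $\det W$ of norm one. We identify $W^*$ with $W$ and $\mathfrak{so}(W)$ with $\Lambda^2W$. All ranks $n\geq0$ will be needed.

\begin{definition}
An \textbf{$\SO_0(1,n)$-Higgs bundle} is a pair $(W,s)$, with $W$ an oriented orthogonal bundle of rank $n$ and $s\in H^0(W\otimes K)$. Put $\eta=Q(s,\cdot):W\to K$. The pair is \textbf{semistable} if $\ker\eta$ has no subsheaf of positive degree.
\end{definition}

For a vector bundle $E$, let $E_{>0}$ be the term of the Harder--Narasimhan filtration which collects the positive slopes. If $E'\subset E$, then $E'_{>0}\subset E_{>0}$. Applying this to $\ker\eta\subset W$ gives the following.

\begin{lemma}\label{criterion}
The pair $(W,s)$ is semistable if and only if the kernel of $\eta|_{W_{>0}}$ has no subsheaf of positive degree.
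\end{lemma}

The subbundle $F=W_{>0}$ is isotropic, and $F^\perp/F$ is semistable. In particular it is enough to test isotropic subbundles, so for $n\geq3$ our condition is that of \cite[Proposition 2.3]{AG}. It is also equivalent to the semistability of the associated Higgs vector bundle $\cO\oplus W$. Indeed, the positive part of the Harder--Narasimhan filtration of that Higgs bundle is isotropic and invariant under $(-1)\oplus1$, so it lies in $\ker\eta$.

Let $\fM_n=\fM_n^0\sqcup\fM_n^1$ be the stack of semistable pairs, $\fN_n=\fN_n^0\sqcup\fN_n^1$ the stack of semistable oriented orthogonal bundles, and $\fB_r$ the stack of semistable vector bundles of rank $r$ and degree $0$. These are quotient stacks of finite type with affine diagonal. They have good moduli spaces $\cM_n$, $\cN_n$, $\cB_r$, whose points are the polystable objects. The last two are projective, and the Hitchin map $Q(s,s):\cM_n\to H^0(K^2)$ is proper (see \cite{Sc}). Every good moduli space morphism will be denoted by $p$. We put
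$$N_n=(g-1)\binom n2=\dim\fN_n,\qquad D_n=(g-1)\binom{n+1}2 .$$
For $n\geq3$ the stack $\fN_n^c$ is connected and contains stable bundles \cite{Ra}.

Reversing the orientation defines an involution $\sigma$ of $\fM_n$ and $\fN_n$. The stack $\fN_0^0$ consists of two points exchanged by $\sigma$, the stack $\fN_1^0$ is a point, and $\fN_2^0=\fB_1$, with $\sigma$ acting by duality. The stack $\fN_n^1$ is empty for $n\leq2$, and all stacks of negative rank are empty.

Cohomology has rational coefficients. We write $P$ and $IP$ for the Poincar\'e series in cohomology and in intersection cohomology. A superscript $\eps=\pm$ selects an eigenspace of $\sigma$. For $\fB_r$ and $\cB_r$ it selects an eigenspace of the operator
$$\delta=(-1)^{(g-1)\binom r2}\cdot(\text{pull-back by }E\mapsto E^*).$$
For a graded mixed Hodge structure $H$ let
$$\langle H\rangle=\sum_{i,j}(-1)^{i+j}\dim\mathrm{Gr}^W_jH^i\;t^{-j},$$
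and for a quotient stack $\fX$ let $\langle\fX\rangle=\langle H_c^*(\fX)\rangle$. This Laurent series is additive over stratifications. Its lowest term is $t^{-2\dim\fX}$ times the number of components of maximal dimension. If $\fX$ is smooth and equidimensional with pure cohomology, then $t^{2\dim\fX}\langle\fX\rangle=P(\fX)$.

\section{Deformation theory and smoothness}

The deformation complex of $(W,s)$ is
$$C^\bullet:\ \Lambda^2W\longrightarrow W\otimes K,\qquad\xi\longmapsto\xi s .$$
Its Euler characteristic is $-D_n$. Hence every irreducible component of $\fM_n$ has dimension at least $D_n$, and $\fM_n$ is smooth of dimension $D_n$ where $\HH^2(C^\bullet)=0$. By Serre duality,
\begin{equation}\label{obstruction}
\HH^2(C^\bullet)^*=\{u\in H^0(W)\mid u\wedge s=0\}.
\end{equation}
Fix a point $z\in X$. Let $\widetilde\fM_n$ and $\widetilde\cM_n$ be defined like $\fM_n$ and $\cM_n$, with $K(z)$ in place of $K$.

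\begin{lemma}\label{smooth}
If $(W,s)$ is semistable and $W$ is not, then $\HH^2(C^\bullet)=0$. The stack $\widetilde\fM_n$ is smooth of dimension $D_n+n$.
\end{lemma}

\begin{proof}
If $F=W_{>0}\neq0$, then $\eta|_F\neq0$. The line subbundle $L\subset W$ generated by $s$ therefore has a non-zero map to $F^*$, so $\deg L<0$. Since \eqref{obstruction} equals $H^0(L)$, it vanishes. For $\widetilde\fM_n$ the dual of the obstruction space is $\{u\in H^0(W(-z))\mid u\wedge s=0\}$. It vanishes by the same argument if $F\neq0$, and because $H^0(W(-z))=0$ if $F=0$.
\end{proof}

\section{Topology of the moduli stack}

For $r,d\geq1$, consider the pairs $(F,\eta:F\to K)$ such that $F=F_{>0}$ has rank $r$ and degree $d$, and $\ker\eta$ has no subsheaf of positive degree. They exist only if $d\leq2g-2$. These conditions say exactly that $(F^*\otimes K,\eta)$ is a $\tau$-stable pair for $\tau$ slightly smaller than $2g-2$. This value of $\tau$ is generic, so the pairs have a projective fine moduli space $M_{r,d}$ \cite{BD,HL}. It is smooth, because its deformation complex $\End F\to F^*\otimes K$ is generically surjective. For instance, $M_{1,d}=\Sym^{2g-2-d}X$.

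Let $\fU_n^c\subset\fM_n^c$ be the open substack where $W$ is semistable, and $\fS_{r,d}\subset\fM_n^c$ the locus where $W_{>0}$ has rank $r$ and degree $d$. Order these loci by increasing $d$ and then by decreasing $r$, beginning with $\fU_n^c$.

\begin{proposition}\label{strata}
The union of $\fS_{r,d}$ with the preceding loci is open. In it, $\fS_{r,d}$ is a smooth closed substack, contained in the smooth locus, of codimension
$$\nu_n(r,d)=(g-1)\Big(r(n-2r)+\binom r2\Big)+d(n-r-1).$$
The maps $\fU_n^c\to\fN_n^c$ and $\fS_{r,d}\to M_{r,d}\times\fN_{n-2r}^{c+d}$, which send $(W,s)$ to $W$ and to $((F,\eta|_F),F^\perp/F)$ with $F=W_{>0}$, induce isomorphisms in cohomology.
\end{proposition}

\begin{proof}
The number $d$ is the largest degree of a subsheaf of $W$, and $F$ is the smallest subsheaf of that degree. The openness therefore follows from the properness of Quot schemes. Over the open union, the relative Quot scheme of subsheaves of rank $r$ and degree $d$ is proper, with at most one point in each fibre. It is unramified because $\Hom(F,W/F)=0$. Hence it is a closed substack, supported on $\fS_{r,d}$.

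Since $\Hom(F,F^*)=0$, the subbundle $F$ remains isotropic in families. So this substack has deformation complex $\mathfrak p\to W\otimes K$, where $\mathfrak p\subset\Lambda^2W$ is the stabilizer of $F$. With $W_0=F^\perp/F$, the complex has a filtration with quotients
$$\End F\oplus\Lambda^2W_0\to F^*\otimes K,\qquad F\otimes W_0\to W_0\otimes K,\qquad\Lambda^2F\to F\otimes K .$$
The first two maps are generically surjective because $\eta|_F\neq0$, and $H^1(F\otimes K)=0$. Thus $\HH^2$ vanishes and $\fS_{r,d}$ is smooth. By Lemma \ref{smooth} it lies in the smooth locus of $\fM_n$, and its codimension is $-\chi(F^*\otimes W_0)-\chi(\Lambda^2F^*)=\nu_n(r,d)$.

Scaling $s$ retracts $\fU_n^c$ onto $\fN_n^c$. By Lemma \ref{criterion}, the second map is well defined and has the section $W=F\oplus W_0\oplus F^*$, for which $w_2(W)=w_2(W_0)+d$. Degenerate $W$ to this graded bundle by the cocharacter $\lambda\mapsto(\lambda,1,\lambda^{-1})$, and at the same time multiply $s$ by $\lambda$. This leaves $\eta|_F$ unchanged and extends to $\lambda=0$. The resulting morphism $\mathbb A^1\times\fS_{r,d}\to\fS_{r,d}$ is a homotopy from the identity to the projection onto the section.
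\end{proof}

\begin{theorem}\label{equivariant}
For all $n\geq0$ the cohomology of $\fM_n^c$ is pure, and for $\eps=\pm$,
\begin{equation}\label{equivariantformula}
P^\eps(\fM_n^c)=P^\eps(\fN_n^c)+\sum_{r=1}^{\lfloor n/2\rfloor}\sum_{d=1}^{2g-2}t^{2\nu_n(r,d)}P(M_{r,d})\,P^\eps(\fN_{n-2r}^{c+d}).
\end{equation}
\end{theorem}

\begin{proof}
The cohomology of $\fN_m$ is pure, being generated on each component by tautological classes \cite{AB}. So is that of $M_{r,d}$. Add the strata one at a time. Each is smooth and lies in the smooth locus, so there is a $\sigma$-equivariant Gysin sequence whose relative term is $H^{i-2\nu}(\fS_{r,d})(-\nu)$, with $\nu=\nu_n(r,d)$. By induction, the connecting maps go from weight $i$ to weight $i+1$, and hence vanish.
\end{proof}

Poincar\'e duality fails for $\fM_n$, and we shall also need its cohomology with compact supports.

\begin{proposition}\label{virtual}
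For all $n\geq0$, the series $v^\eps_{n,c}=t^{2D_n}\langle\fM_n^c\rangle^\eps$ are given by
\begin{equation}\label{v}
\begin{aligned}
v^+_{n,c}&=P^+(\fM_n^c)+t^{2(n-1)(g-1)}\big(P^+(\fN_{n-2}^c)+(t^{-2}-1)P^+(\fN_{n-1}^c)\big),\\
v^-_{n,c}&=P^-(\fM_n^c)+t^{2(n-1)(g-1)}P^-(\fN_{n-2}^c).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The strata $\fS_{r,d}$ contribute the double sum in \eqref{equivariantformula}. Let $\mathfrak V$ be the stack of pairs $(W,u)$ with $W\in\fN_n^c$ and $u\in H^0(W)$. Stratifying $\fN_n^c$ by $h^0(W)$ and using $h^0(W\otimes K)=h^0(W)+n(g-1)$, we get $t^{2D_n}\langle\fU_n^c\rangle^\eps=t^{2N_n}\langle\mathfrak V\rangle^\eps$. A non-zero $u$ vanishes nowhere, so $\mathfrak V$ has three parts.

The part $u=0$ is $\fN_n^c$. On the part $Q(u,u)\neq0$, a square root of $Q(u,u)$ orients $u^\perp$. This part is therefore the quotient of $\fN_{n-1}^c\times\C^*$ by the involution $(\sigma,-1)$, and $\sigma$ acts trivially on its cohomology. The remaining part consists of bundles with structure group $\SO(n-2,\C)\ltimes\C^{n-2}$. Through $u^\perp/\cO u$ it is a vector bundle stack of relative dimension $(n-2)(g-1)$ over $\fN_{n-2}^c$. Finally,
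\[N_n-N_{n-1}=N_n-N_{n-2}-(n-2)(g-1)=(n-1)(g-1).\qedhere\]
\end{proof}

\begin{corollary}\label{connected}
For $n\geq3$, the variety $\cM_n^c$ is irreducible of dimension $D_n$, and simply connected.
\end{corollary}

\begin{proof}
Since $\nu_n(r,d)>0$, we have $v^+_{n,c}+v^-_{n,c}=1+O(t)$. So $\fM_n^c$ has dimension $D_n$, with a single component of that dimension. It has no smaller components, and it contains the pairs with $W$ stable. This proves the first assertion.

Passing to the associated polystable pair replaces $W$ by the graded bundle of a filtration by subbundles of degree zero. Hence $\fU_n^c$ is the preimage of an open set $\mathcal U\subset\cM_n^c$. Scaling $s$ retracts $\mathcal U$ onto $\cN_n^c$, which is simply connected \cite{BMP}. By Lemma \ref{smooth}, the complement of $\mathcal U$ lies in the normal locus. Removing its preimage therefore does not disconnect any connected covering of $\cM_n^c$, and so $\pi_1(\mathcal U)\to\pi_1(\cM_n^c)$ is onto.
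\end{proof}

\section{Poincar\'e series of bundles and pairs}\label{inputs}

In this section we record how to compute the right-hand side of \eqref{equivariantformula}, as well as $P^\pm(\fB_r)$. The recursions for bundles are those of Atiyah and Bott \cite{AB}, with an involution added; see \cite{LR} for closed solutions of the usual ones. For $\theta=\pm1$ and $k\geq2$, put
$$\zeta_1^\theta=\frac{(1+\theta t)^{2g}}{1-\theta t^2},\qquad
\zeta_k^\theta=\frac{(1+\theta t^{2k-1})^{2g}}{(1-\theta t^{2k-2})(1-\theta t^{2k})}.$$
The cohomology of a component of the stack of all bundles is freely generated by the K\"unneth components of the basic characteristic classes. A class of degree $2k$ on which an involution acts by $\theta$ contributes the factor $\zeta_k^\theta$ to its graded trace. Moreover, the Harder--Narasimhan stratification is perfect.

Let $B_{r,d}$ be the Poincar\'e series of the stack of semistable bundles of rank $r$ and degree $d$, so that $P(\fB_r)=B_{r,0}$. These series are determined by
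\begin{equation}\label{HN}
\prod_{k=1}^r\zeta_k^+=\sum t^{2\sum_{i<j}((g-1)r_ir_j+r_jd_i-r_id_j)}\prod_iB_{r_i,d_i},
\end{equation}
where the sum is over the sequences $(r_i,d_i)$ with total $(r,d)$ and strictly decreasing slopes. Let $\Pi^>_{r,d}$ and $\Pi^\geq_{r,d}$ be the parts of this sum in which all $d_i>0$, respectively all $d_i\geq0$. For $r=0$ they equal $1$ if $d=0$, and $0$ otherwise.

The involution $\sigma$ fixes the Pontryagin classes and changes the sign of the Euler class. Thus for $n\geq3$ and $\theta=\pm1$,
\begin{equation}\label{HNorthogonal}
\zeta_{n/2}^\theta\prod_{1\leq j<n/2}\zeta_{2j}^+=\sum_{r,d\geq0}t^{2\nu_n(r,d)}\,\Pi^>_{r,d}\,(P^++\theta P^-)(\fN_{n-2r}^{c+d}),
\end{equation}
where the first factor is omitted if $n$ is odd.

Duality multiplies the $k$-th Chern class by $(-1)^k$, and only the self-dual Harder--Narasimhan types contribute to its trace. On these it exchanges the positive and negative parts. Hence $\Delta_r=(-1)^{(g-1)\binom r2}(P^+-P^-)(\fB_r)$ satisfies
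\begin{equation}\label{HNdual}
\prod_{k=1}^r\zeta_k^{(-1)^k}=\sum_{a,d\geq0}t^{2(g-1)a(2r-3a)+4d(r-a)}\,\Pi^>_{a,d}(-t^2)\,\Delta_{r-2a}.
\end{equation}

A closed formula for $P(M_{r,d})$ was found by Mozgovoy and Reineke \cite{MR1}. The following form of their wall-crossing identity determines it by induction on $r$.

\begin{lemma}
For $r\geq1$ and $1\leq d\leq2g-2$,
\begin{multline}\label{pairs}
\sum_{e=d}^{2g-2}\sum_{a=1}^rt^{2((g-1)a(r-a)+re-ad)}P(M_{a,e})\,\Pi^\geq_{r-a,e-d}\\
=\sum_{e=d}^{2g-2}t^{2(r-1)(2g-2-e)}P(\Sym^{2g-2-e}X)\,\Pi^\geq_{r-1,e-d}.
\end{multline}
\end{lemma}

\begin{proof}
Let $\fX$ be the smooth stack of pairs $(E,\eta:E\to K)$ of rank $r$ and degree $d$ such that $\ker\eta$ has no subsheaf of positive degree. It has dimension $(g-1)(r^2+r)-d$, and both sides equal $t^{2\dim\fX}\langle\fX\rangle$. For the left side, stratify by the rank $a$ and the degree $e$ of $F=E_{>0}$. As in Proposition \ref{strata}, each stratum is smooth of codimension $-\chi(F^*\otimes E/F)$, and retracts onto the stack of data $((F,\eta|_F),E/F)$. For the right side, stratify by the degree $e$ of the image of $\eta$. Each stratum is then the vector bundle stack of extensions of the image by the kernel, and has codimension $(r-1)(2g-2-e)$.
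\end{proof}

\section{Intersection cohomology in the smooth case}

We work with mixed Hodge modules \cite{Sa,Tu}. The intersection complex $\IC$ is normalized to be $\Q$, in degree zero, on the smooth locus. We write $\{m\}$ for the twist $(-m)[-2m]$. The following is the Verdier dual of the integrality theorem for smooth stacks \cite[\S1.2]{BDIKP}.

\begin{theorem}[Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo, P\u{a}durariu]\label{integrality}
Let $\fX$ be a smooth equidimensional quotient stack of finite type, with affine diagonal and good moduli space $p:\fX\to\mathcal X$. Suppose that the tangent space at each closed point is an orthogonal representation of the identity component of the stabilizer. Then
$$p_!\Q_\fX\cong\bigoplus_\alpha\big(g_{\alpha*}\IC^\circ_{\mathcal X_\alpha}\otimes H_c^*(BT_\alpha)\otimes\mathrm{sgn}_\alpha\big)^{\Gamma_\alpha}\big\{\tfrac12(\dim\fX-\dim\fX_\alpha)\big\}.$$
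\end{theorem}

Here $\alpha$ runs over the isomorphism classes of \emph{special faces}. Such a face is a connected component $\fX_\alpha$ of the stack of objects graded by a torus $T_\alpha$, possibly trivial and taken up to isogeny, which is the maximal central torus of $\fX_\alpha$. Its finite group of symmetries is $\Gamma_\alpha$, and $g_\alpha:\mathcal X_\alpha\to\mathcal X$ is the induced finite map of good moduli spaces. We have $\IC^\circ=\IC$ if some closed point of $\fX_\alpha$ has a stabilizer of dimension $\dim T_\alpha$, and $\IC^\circ=0$ otherwise. Finally, $\mathrm{sgn}_\alpha(\gamma)=(-1)^j$, where $j$ is the virtual rank of the part of the tangent complex on which a generic cocharacter $\lambda$ of $T_\alpha$ is positive and $\gamma\lambda$ is negative.

The summand indexed by $\alpha$ lies in perverse degrees at most $\dim\fX-\dim T_\alpha$. Consequently
\begin{equation}\label{top}
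{}^{\mathrm p}\cH^0\big(p_!\Q_\fX[\dim\fX]\big)=\IC^\circ_{\mathcal X}[\dim\fX],
\end{equation}
where $\IC^\circ_{\mathcal X}$ is $\IC_{\mathcal X}$ on the components that have a closed point with finite stabilizer, and zero on the others.

We apply the theorem to $\fB_r$, to $\fN_n$, and to the vector bundle
$$\pi:\fY_n=\{(W,s,u)\mid(W,s)\in\widetilde\fM_n,\ u\in W_z\}\longrightarrow\widetilde\fM_n .$$
The stack $\fY_n$ is smooth of dimension $D_n+2n$, and it has a good moduli space $\cY_n$, affine over $\widetilde\cM_n$. We have $\IC^\circ_{\cY_n}=\IC_{\cY_n}$ for all $n$. For $n\leq1$ the stabilizers are trivial, and for $n=2$ they are trivial where $Q(u,u)\neq0$. For $n\geq3$ the triples with $W$ stable are dense, because Proposition \ref{strata} holds with the same proof for $K(z)$. By contrast, $\IC^\circ_{\cN_n}=\IC_{\cN_n}$ for $n\neq2$, while $\IC^\circ_{\cN_2}=0$.

A torus of automorphisms of $(W,s,u)$ gives a weight decomposition
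\begin{equation}\label{weights}
W=W_0\oplus\bigoplus_{i=1}^k(E_i\oplus E_i^*),
\end{equation}
with $s$ and $u$ in $W_0$. Both $E_i$ and $E_i^*$ lie in $\ker\eta$, so they are semistable of degree zero. Let $A$ be the stabilizer of a closed point. The Riemann--Roch formula, applied to the weight spaces of a maximal torus, identifies the tangent space as an $A^\circ$-module with
$$\operatorname{Lie}A\oplus(\Lambda^2W_z)^{\oplus(g-1)}\oplus W_z^{\oplus(g+1)},$$
which is orthogonal. The same holds for $\fN_n$, and for the unobstructed points of $\fM_n$, with the last exponent replaced by $0$ and by $g-1$. For $\fB_r$ one gets $\operatorname{Lie}A\oplus(\End E_z)^{\oplus(g-1)}$.

By \eqref{weights}, the special faces of $\fY_n$ are the components of
\begin{equation}\label{faces}
\fB_{r_1}\times\dots\times\fB_{r_k}\times\fY_{n'},\qquad n'=n-2\textstyle\sum r_i,
\end{equation}
with torus $(\C^*)^k$, modulo the group $\Gamma_{\mathbf r}$ of signed permutations which preserve the partition $\mathbf r=(r_i)$. The $i$-th change of sign dualizes $E_i$, inverts the $i$-th factor of the torus, and acts on $\fY_{n'}$ by $\sigma^{r_i}$. The same description holds for $\fN_n$, where the terms with $n'=2$ contribute zero. Put $\kappa_n=(-1)^{(g-1)n}$.

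\begin{lemma}\label{signs}
The character $\mathrm{sgn}$ takes the value $(-1)^{(g-1)r^2}$ on the exchange of two factors $\fB_r$. On the change of sign in a factor $\fB_r$ it takes the value $(-1)^{(g-1)\binom r2}\kappa^r$, where $\kappa=\kappa_n$ for $\fN_n$ and $\kappa=\kappa_{n+1}$ for $\fY_n$.
\end{lemma}

\begin{proof}
Take $\lambda$ with distinct positive coordinates. For an exchange, choose the two coordinates adjacent. Only the weight space $E_i\otimes E_j^*$ then passes from positive to negative, and its virtual rank is $(g-1)r^2$. For a change of sign, choose the $i$-th coordinate smallest. The weight spaces concerned are $\Lambda^2E_i$ and $E_i\otimes W_0$, of total virtual rank $(g-1)(\binom r2+rn')$. For $\fY_n$ we must add $H^0(E_i\otimes K(z))\oplus E_{i,z}$, of rank $(g+1)r$.
\end{proof}

For $\theta=\pm1$, define
$$\Exp_\theta\Big(\sum m_{i,r}t^ix^r\Big)=\prod_{i\text{ even}}(1-\theta t^ix^r)^{-m_{i,r}}\prod_{i\text{ odd}}(1+\theta t^ix^r)^{m_{i,r}}.$$
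This is the graded trace, on a free graded-commutative algebra, of the automorphism which multiplies the generators by $\theta$. Put
\begin{equation}\label{y}
b_r^\eps=IP^\eps(\cB_r),\qquad y_r^\eps=t^{-(g-1)r^2}\,\frac{b_r^\eps+t^2b_r^{-\eps}}{1-t^4},
\end{equation}
and define series $a_k^\eps(t)$ by
\begin{equation}\label{a}
\Theta^\eps(x)=\Exp_+\Big(\sum_{r\geq1}y_r^{\eps^r}x^r\Big),\qquad\frac1{\Theta^\eps(x)}=\sum_{k\geq0}a_k^\eps x^k .
\end{equation}
Finally, let $I^\eps_{n,c}=IP^\eps(\cN_n^c)$ for $n\neq2$, and $I^\eps_{2,c}=0$.

\begin{proposition}\label{compact}
The polynomials $b_r^\pm$ are determined inductively by the two identities
\begin{equation}\label{GL}
\sum_{r\geq0}t^{-(g-1)r^2}(P^++\theta P^-)(\fB_r)\,x^r=\Exp_+\Big(\sum_{r\geq1}y_r^+x^r\Big)\Exp_\theta\Big(\sum_{r\geq1}y_r^-x^r\Big),\quad\theta=\pm1 .
\end{equation}
Moreover,
\begin{equation}\label{I}
I^\eps_{n,c}=\sum_{k=0}^{\lfloor n/2\rfloor}t^{N_n-N_{n-2k}}\,a_k^{\eps\kappa_n}\,P^\eps(\fN_{n-2k}^c).
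\end{equation}
\end{proposition}

\begin{proof}
We apply Theorem \ref{integrality} both to the stack and to its quotient by the involution. The quotient gives the identity for the invariant part, and the difference gives the identity for the anti-invariant part.

Let $U_r=IH^*(\cB_r)\otimes H^*(B\C^*)$, with degrees lowered by $(g-1)r^2$. Extend $\delta$ to $U_r$ by inversion on $\C^*$. Its eigenspaces $U_r^\eps$ have Poincar\'e series $y_r^\eps$. The shift of degrees turns the sign $(-1)^{(g-1)r^2}$ of an exchange into the Koszul sign.

The special faces of $\fB_r$ are the products $\prod\fB_{r_i}$ with $\sum r_i=r$. So the shifted cohomologies of the $\fB_r$ add up to the free graded-commutative algebra on $\bigoplus U_r$, as in \cite{MR2}. Duality reverses all the weights, so its sign on a face is $(-1)^{(g-1)\sum_{i<j}r_ir_j}$. Since $\binom r2=\sum\binom{r_i}2+\sum_{i<j}r_ir_j$, the operator $\delta$ acts multiplicatively. This is \eqref{GL}.

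For $\fN_n$, consider the $\eps$-eigenspace of $\sigma$, which acts only on the last factor of \eqref{faces}. By Lemma \ref{signs}, a change of sign acts on the corresponding $U_r$ by $(\eps\kappa_n)^r\delta$. Taking invariants, first under the changes of sign and then under the permutations, we obtain
\begin{equation}\label{convolution}
t^{-N_n}P^\eps(\fN_n^c)=\sum_k\big([x^k]\Theta^{\eps\kappa_n}\big)\,t^{-N_{n-2k}}I^\eps_{n-2k,c}.
\end{equation}
As $\kappa_{n-2k}=\kappa_n$, this inverts to \eqref{I}.
\end{proof}

\section{Vanishing cycles}

The stack $\fM_n$ is cut out in $\widetilde\fM_n$ by the residue of $s$ at $z$. Consider the function
$$w(W,s,u)=Q(u,\operatorname{res}_zs)$$
on $\fY_n$ and on $\cY_n$, and let $\phi$ be its vanishing cycle functor, normalized to be perverse exact. Since $w$ has degree one in $u$, the monodromy is unipotent. The functor $\phi$ commutes with Verdier duality and with finite direct images \cite{Sa}. We use two further facts.
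\begin{enumerate}
\item For a good moduli space morphism $p$ from a stack with affine diagonal, $\phi$ commutes with $p_*$, and hence with $p_!$ \cite[Corollary A.2]{Ki}.
\item Let $\pi$ be a vector bundle of rank $n$ and $w$ a function which is linear on its fibres. Then $\pi_!\phi\,\Q$ is canonically the constant sheaf, twisted by $\{n\}$, on the locus over which $w$ vanishes identically \cite[Theorem A.1]{Da}.
\end{enumerate}
In our case (2) reads $\pi_!\phi\,\Q_{\fY_n}=\Q_{\fM_n}\{n\}$. Writing $\pi$ also for the map $\cY_n\to\widetilde\cM_n$, we define
$$\cF_n=\pi_!\,\phi\,\IC_{\cY_n}\{-n\}.$$

\begin{proposition}\label{F}
There is a decomposition, indexed by the partitions $\mathbf r$ in \eqref{faces},
\begin{equation}\label{decomposition}
p_!\Q_{\fM_n}\cong\bigoplus_{\mathbf r}\Big(g_{\mathbf r*}(\IC_{\cB_{r_1}}\boxtimes\dots\boxtimes\IC_{\cB_{r_k}}\boxtimes\cF_{n'})\otimes H_c^*(B\C^*)^{\otimes k}\otimes\mathrm{sgn}\Big)^{\Gamma_{\mathbf r}}\{e_{\mathbf r}\},
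\end{equation}
where $2e_{\mathbf r}=D_n-D_{n'}-(g-1)\sum r_i^2$. In particular, $\cF_n$ is a direct summand of $p_!\Q_{\fM_n}$, so it is supported on $\cM_n$ and has weights $\leq0$. Moreover,
\begin{equation}\label{beta}
t^{2D_n}\langle H_c^*(\cM_n^c,\cF_n)\rangle=\sum_{\eps=\pm}\sum_{k=0}^{\lfloor n/2\rfloor}t^{D_n-D_{n-2k}}\,a_k^{\eps\kappa_{n+1}}\,v^\eps_{n-2k,c}.
\end{equation}
\end{proposition}

\begin{proof}
Apply $\pi_!\phi\{-n\}$ to Theorem \ref{integrality} for $\fY_n$. By (1) and (2), the left side becomes $p_!\Q_{\fM_n}$. On \eqref{faces}, both $w$ and $\pi$ come from the last factor. This gives \eqref{decomposition}, where $\cF_n$ is the term of the empty partition. The same argument applies to the quotient by $\sigma$, which preserves $w$ and $\pi$. Now take cohomology with compact supports and compute the invariants as for \eqref{convolution}, using Lemma \ref{signs}. We get
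$$t^{-D_n}v^\eps_{n,c}=\sum_k\big([x^k]\Theta^{\eps\kappa_{n+1}}\big)\,t^{D_{n-2k}}\langle H_c^*(\cM_{n-2k}^c,\cF_{n-2k})\rangle^\eps,$$
and inverting this gives \eqref{beta}.
\end{proof}

It remains to compare $\cF_n$ with the intersection complex. From now on we fix $n\geq3$ and $c$, and write $\cM$, $\fM$, $\cY$, $\cF$, $D$ for $\cM_n^c$, $\fM_n^c$, $\cY_n^c$, $\cF_n|_{\cM_n^c}$, $D_n$. Let
$$Z=(\cN_{n-1}^c\times H^0(K))/(\sigma,-1),\qquad f:Z\to\cM,\quad(W',\omega)\mapsto(\cO e\oplus W',\,\omega e),$$
where $e$ is a unit vector. The map $f$ is finite, because $\cN_{n-1}\to\cN_n$ is a finite map of projective varieties and $Q(s,s)=\omega^2$.

Let $i:\widetilde\cM_n^c\to\cY$ be the zero section, and $j$ the inclusion of its complement. The sheaf
$$\cP=\phi\,\IC_\cY\{-n\}[D]$$
is perverse, and its Verdier dual is $\cP(D)$. It is monodromic for the scaling of $u$, which contracts $\cY$ onto the zero section. The contraction lemma therefore gives
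\begin{equation}\label{contraction}
\cF[D]=\pi_!\cP=i^!\cP .
\end{equation}

\begin{proposition}\label{link}
Over $\cM\setminus f(Z)$ we have $\cF=\IC_\cM$. Moreover, with $m=(n-1)(g-1)-1$,
$$\cK:={}^{\mathrm p}\cH^{-1}(i^*j_*j^*\cP)=\begin{cases}f_*\IC_Z\{m\}[D-1]&\text{if }n\geq4,\\0&\text{if }n=3.\end{cases}$$
\end{proposition}

\begin{proof}
By \eqref{top} and (1),
\begin{equation}\label{Ptop}
\cP={}^{\mathrm p}\cH^0\big(p_!\,\phi\,\Q_{\fY_n^c}\{-n\}[D]\big).
\end{equation}
We first find the critical locus of $w$. It is defined by the conditions that $\operatorname{res}_zs=0$ and that $u$ annihilate the image of the derivative of the residue. Since $\widetilde\fM_n$ is unobstructed, the cokernel of this derivative is $\HH^2(C^\bullet)$. By Serre duality in families, the critical locus is therefore the stack of triples $(W,s,u)$ with $(W,s)\in\fM$, $u\in H^0(W)$ and $u\wedge s=0$.

If $u\neq0$, then $W$ is semistable by Lemma \ref{smooth}. So $u$ vanishes nowhere, and $s\in H^0(K)\,u$. If $u$ is isotropic, the flag $\cO u\subset u^\perp$ degenerates the triple to $(\cO^2\oplus u^\perp/\cO u,0,0)$. Its image in $\cY$ then lies in the zero section, over $f(Z)$. The triples with $Q(u,u)\neq0$ also lie over $f(Z)$, and they form the smooth stack
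$$\fC=\big[(\fN_{n-1}^c\times H^0(K)\times\C^*)/(\sigma,-1,-1)\big],\qquad(W',\omega,a)\mapsto(\cO e\oplus W',\omega e,ae).$$

Thus, over the complement of $f(Z)$, the stack $\fM$ is unobstructed and is the whole critical locus. There $\phi\,\Q\{-n\}=\Q_\fM$ by (2), and the first assertion follows from \eqref{Ptop} and \eqref{top}.

Over the complement of the zero section of $\cY$, the critical locus is $\fC$. It is smooth of dimension $N_{n-1}+g+1=D-2m$, that is, of codimension $2(n-1)g$. So the Hessian of $w$ is non-degenerate on its normal bundle, and $\phi\,\Q$ is the orientation local system of this orthogonal bundle, twisted by $\{(n-1)g\}$. The variations of $s$ in $H^0(W'\otimes K(z))$ form a subbundle of rank $(n-1)g$ of the normal bundle. It is isotropic, since $w$ is linear in $s$. A maximal isotropic subbundle determines an orientation, so $\phi\,\Q\{-n\}=\Q_\fC\{m\}$.

By \eqref{Ptop} and \eqref{top}, we get $j^*\cP=\IC^\circ_{\mathcal C}\{m\}[D]$, where $\mathcal C$ is the good moduli space of $\fC$. This vanishes for $n=3$. For $n\geq4$, allowing $a=0$ embeds $\mathcal C$ in a variety which is finite over $\cY$, with complement $Z$. Since $-1$ acts trivially on $H^*(\C^*)$, it follows that
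$$i^*j_*j^*\cP=f_*\IC_Z\{m\}[D]\otimes H^*(\C^*).$$
As $\dim Z=D-2m-1$, this gives the formula for $\cK$.
\end{proof}

\section{Singular polystable Higgs bundles}

In this section we bound the fibres of $p:\fM\to\cM$ over $f(Z)$. The method is the null cone estimate which, for smooth stacks, underlies the virtual smallness of \cite{MeR}. In our case the obstruction space causes one exception.

If $n=2r+1$ and $c=0$, let $\Sigma\subset f(Z)$ be the image of the finite map
$$\gamma=g_{(r)}:\cB_r\times H^0(K)\longrightarrow\cM,\qquad(E,\omega)\longmapsto(\cO e\oplus E\oplus E^*,\,\omega e).$$
It has degree two onto $\Sigma$, with involution $(E,\omega)\mapsto(E^*,(-1)^r\omega)$. The codimension of $\Sigma$ is
$$2\ell=D-\big((g-1)r^2+1+g\big)=(g-1)r(r+3)-2 .$$
For all other $(n,c)$, put $\Sigma=\emptyset$.

\begin{proposition}\label{small}
Let $S\subset f(Z)$ be an irreducible closed subvariety and $x$ a general point of $S$. Then
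$$2\dim p^{-1}(x)+\dim S\leq D,$$
with equality if and only if $S=\Sigma$. On a dense open subset of $\Sigma$ we have $\cH^{2\ell}(p_!\Q_\fM)=\gamma_*\Q(-\ell)$.
\end{proposition}

\begin{proof}
Represent $x$ by $(W,s)$, with $W$ polystable and $s=\omega e$. Let $A$ be its automorphism group and $T\subset A$ a maximal torus, of dimension $k$. Put $V=\HH^1(C^\bullet)$ and $h=\dim\HH^2(C^\bullet)$, so that $\dim V=D+\dim A+h$. By \eqref{obstruction}, $\HH^2(C^\bullet)^*$ is $\C e$ if $s\neq0$, and $H^0(W)$ if $s=0$. In both cases it is a self-dual representation of $A$. By the Riemann--Roch formula, the weights of $T$ on $V$ are therefore symmetric about the origin.

By Luna's slice theorem, $p^{-1}(x)$ embeds in the quotient by $A$ of the null cone of $V$. The null cone is a finite union of sets $A\cdot V_{\lambda>0}$, with $\lambda$ a generic cocharacter of $T$, and $V_{\lambda>0}$ is preserved by a Borel subgroup of $A^\circ$. Hence
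\begin{equation}\label{nullcone}
2\dim p^{-1}(x)\leq(\dim V-\dim V^T)-(\dim A+k)=D+h-\dim V^T-k .
\end{equation}

Decompose $W$ under $T$ as in \eqref{weights}. Since $T$ is maximal, there are $k$ bundles $E_i$, they are stable, and $(W_0,s)$ has a finite automorphism group. Let $r_i$ and $n_0$ be the ranks of $E_i$ and $W_0$. Let $q$ be the number of trivial line bundles among the $E_i$, and $h_0$ the dimension of the obstruction space of $(W_0,s)$. We may take $x$ in a dense subset of $S$ on which these numbers are constant. We have
\begin{equation}\label{VT}
\dim V^T=\sum\big((g-1)r_i^2+1\big)+D_{n_0}+h_0,\qquad h-h_0\leq2q .
\end{equation}
Also $h_0\leq1$. This is clear if $s\neq0$, and if $s=0$ it holds because the special orthogonal group of $H^0(W_0)$ acts on $W_0$.

If $h_0=0$, then $(W_0,s)$ varies in a family of dimension at most $D_{n_0}$; put $\rho=0$. If $h_0=1$, then $(W_0,s)=(\cO e\oplus W_0',\omega e)$, where $W_0'$ has finitely many automorphisms. Such pairs vary in a family of dimension at most $N_{n_0-1}+g=D_{n_0}+\rho$, where now $\rho=1-2(n_0-1)(g-1)$. In both cases,
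\begin{equation}\label{dimS}
\dim S\leq\sum\big((g-1)r_i^2+1\big)-gq+D_{n_0}+\rho .
\end{equation}
Combining \eqref{nullcone}, \eqref{VT} and \eqref{dimS}, and using $g\geq2$, we obtain
$$2\dim p^{-1}(x)+\dim S\leq D-k+\rho .$$
If $h_0=0$, then $k\geq q\geq1$ because $h\geq1$. If $h_0=1$ and $n_0\geq2$, then $\rho<0$. If $n_0=1$, then $\rho=1$ and $k\geq1$. So the right side is smaller than $D$ unless $n_0=k=1$, in which case it equals $D$ and $S\subset\Sigma$.

Suppose that $n_0=k=1$. If $s=0$ on $S$, then \eqref{dimS} improves by $g$ and the inequality is strict. Otherwise $h=1$ and $\dim V^T=\dim\Sigma$, so \eqref{nullcone} says that $\dim p^{-1}(x)\leq\ell$. Equality in the proposition thus forces $S=\Sigma$.

At a general point of $\Sigma$ we have $A=\C^*$, acting trivially on the obstruction space. The local equation of $\fM$ in $V$ is then an invariant function, which vanishes on the null cone. Hence
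$$p^{-1}(x)=[(V_{>0}\cup V_{<0})/\C^*].$$
This stack has two components, both of dimension $\ell$. They parametrize the pairs in which $E$, respectively $E^*$, is an isotropic subbundle of $\ker\eta$. So they correspond to the two points of $\gamma^{-1}(x)$, which proves the remaining assertions.
\end{proof}

\section{Intersection cohomology of the whole moduli space}

When $\Sigma\neq\emptyset$, we split the direct image under $\gamma$ of the intersection complex of $\cB_r\times H^0(K)$ as $(\gamma_*\IC)^+\oplus(\gamma_*\IC)^-$. The sign is the eigenvalue of the involution of $\gamma$ multiplied by $(-1)^{(g-1)\binom r2}$, as in the definition of $\delta$. When $\Sigma=\emptyset$, both terms are zero.

\begin{theorem}\label{factors}
The complex $\cF[D]$ is perverse, and there is an exact sequence of mixed Hodge modules
$$0\longrightarrow\cK\longrightarrow\cF[D]\longrightarrow\IC_\cM[D]\oplus(\gamma_*\IC)^-\{\ell\}[D]\longrightarrow0 .$$
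\end{theorem}

\begin{proof}
By \eqref{contraction}, $\cF[D]=i^!\cP$ lies in perverse degrees $\geq0$. The stalk of $\cF$ at $x$ is a summand of $H_c^*(p^{-1}(x))$, which vanishes above degree $2\dim p^{-1}(x)$. By Propositions \ref{link} and \ref{small}, $\cF[D]$ therefore lies in perverse degrees $\leq0$ too. So $i^!\cP$ is perverse, with weights $\leq D$. By duality, $i^*\cP$ is perverse, with weights $\geq D$. The image $\cI$ of the map $i^!\cP\to i^*\cP$ is thus pure, and hence semisimple. The triangle $i^!\cP\to i^*\cP\to i^*j_*j^*\cP$ shows that the kernel of this map is $\cK$.

By Proposition \ref{link}, $\cI=\IC_\cM[D]\oplus\cI'$, with $\cI'$ supported on $f(Z)$. A simple summand of $\cI'$, with support $S$, is a quotient of $\cF[D]$. Hence $\cH^{D-\dim S}(\cF)$ is non-zero at a general point of $S$, and Proposition \ref{small} gives $S=\Sigma$. This finishes the proof if $\Sigma=\emptyset$.

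Suppose that $\Sigma\neq\emptyset$. If $n=3$, then $\cK=0$. If $n\geq5$, then $\cK$ has strict support $f(Z)$, whose dimension exceeds that of $\Sigma$ by $(g-1)r(r-1)-1>0$. In either case, the stalk of $\cK$ at a general point of $\Sigma$ vanishes in degrees $\geq-\dim\Sigma$. It follows that $\cI'$ is the intermediate extension of the local system $\cH^{2\ell}(\cF)$ on an open subset of $\Sigma$.

We read off this local system from \eqref{decomposition}. A general point of $\Sigma$ lies only in the supports of $\cF$ and of the term $\mathbf r=(r)$. In the latter, $\cF_1$ is the constant sheaf on $H^0(K)$, and $e_{(r)}=\ell+1$. The top class of $H_c^*(B\C^*)$ has degree $-2$ and is invariant under inversion. Since $n$ is odd, $\kappa_{n+1}=1$. By Lemma \ref{signs}, this term therefore contributes $(\gamma_*\Q)^+(-\ell)$ to $\cH^{2\ell}(p_!\Q_\fM)=\gamma_*\Q(-\ell)$. Consequently $\cH^{2\ell}(\cF)\cong(\gamma_*\Q)^-(-\ell)$. As $\gamma$ is finite, $\cI'=(\gamma_*\IC)^-\{\ell\}[D]$.
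\end{proof}

We can now prove the main result. Recall that $v^\eps_{n,c}$ is given by \eqref{v} and \eqref{equivariantformula}, that $b_r^\eps$ and $a_k^\eps$ are given by \eqref{y}--\eqref{GL}, and that $I^\eps_{n,c}$ is given by \eqref{I}. All of them are computed from the recursions of Section \ref{inputs}.

\begin{theorem}\label{main}
Let $n\geq3$, $g\geq2$ and $c\in\Z/2$. Put $D_n=(g-1)\binom{n+1}2$ and $\kappa=(-1)^{(g-1)(n+1)}$. The intersection cohomology of $\cM_n^c$ is pure, and
\begin{equation}\label{mainformula}
IP(\cM_n^c)=\sum_{\eps=\pm}\sum_{k=0}^{\lfloor n/2\rfloor}t^{D_n-D_{n-2k}}\,a_k^{\eps\kappa}\,v^\eps_{n-2k,c}\;+\;t^{2(n-1)(g-1)}I^+_{n-1,c}\;-\;R_{n,c},
\end{equation}
where $R_{n,c}=t^{(g-1)r(r+3)-2}\,b_r^-$ if $n=2r+1$ and $c=0$, and $R_{n,c}=0$ otherwise.
\end{theorem}

\begin{proof}
The Hitchin map is proper, so the direct image of $\IC_\cM$ on $H^0(K^2)$ is pure of weight zero. It is equivariant for a contracting action of $\C^*$. Its global cohomology, which has weights $\geq0$, thus equals its stalk at the origin, which has weights $\leq0$. Hence $IH^*(\cM)$ is pure, and Poincar\'e duality gives $IP(\cM)=t^{2D}\langle IH_c^*(\cM)\rangle$.

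By Theorem \ref{factors}, in the Grothendieck group of mixed Hodge modules on $\cM$,
$$[\IC_\cM]=[\cF]+[f_*\IC_Z\{m\}]-[(\gamma_*\IC)^-\{\ell\}],$$
where the middle term is omitted for $n=3$. Apply $t^{2D}\langle H_c^*(\cM,\cdot)\rangle$. The first term gives \eqref{beta}. The involution $-1$ acts trivially on $H_c^*(H^0(K))$. Since $\dim Z=D-2m-1$, the second term gives $t^{2m+2}I^+_{n-1,c}$, which is also correct for $n=3$ because $I^+_{2,c}=0$. Since $\dim\Sigma=D-2\ell$, the third term gives $t^{2\ell}b_r^-$.
\end{proof}

\begin{remark}
We have $b_1^\pm=\frac12\big((1+t)^{2g}\pm(1-t)^{2g}\big)$. For $n=3$, formula \eqref{mainformula} reduces to $IP(\cM_3^1)=P(\fM_3^1)$ and
$$IP(\cM_3^0)=P(\fM_3^0)+t^{4g-4}-t^{4g-6}\,\frac{b_1^-+t^2b_1^+}{1-t^4}.$$
The value at $t=-1$ is $3\cdot2^{2g-3}$, in agreement with \cite{Ma}. For $n=4$ and $g=2$, put $p_0=1+t^2+t^4+t^6$ and $p_1=p_0+4t^3$. Then the formula gives
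\begin{align*}
IP(\cM_4^0)&=p_0^2+t^4p_0+2t^2p_0\,(b_1^-+t^2b_1^+)+t^4(b_1^-)^2+t^6(1+t)^4(2+t^2+t^4),\\
IP(\cM_4^1)&=p_1^2+t^4p_1+t^4(1+t)^4(2+3t^2+4t^3+3t^4+2t^6).
\end{align*}
These are the polynomials tabulated in the Introduction.
\end{remark}

\end{document}
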